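\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\title[A short proof of the $h$-principle in corank two and odd rank]{A short proof of the $h$-principle for corank two distributions of odd rank and maximal first Kronecker index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider distributions of rank $2N+1$ and corank two whose pencil of skew-symmetric forms has maximal first Kronecker index at every point. Jovanovic and Zelenko proved that the differential relation defining them is ample, and so satisfies the multi-parametric $C^0$-close $h$-principle. Their argument uses normal forms for the restrictions of the pencil to hyperplanes and the classification of the connected components of the complement of the real resultant. We give an elementary proof which uses neither and treats all $N\ge1$ and all principal subspaces at once. To a covector we attach a polynomial of degree at most $N$. If this polynomial has no real roots, the covector determines an infinite planar strip in the principal subspace, all but finitely many points of which satisfy the relation. There are enough such strips to prevent any connected component from lying in a half-space.
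\end{abstract}

\maketitle

\section{Introduction}

By a distribution on a manifold $M$ we mean a smooth subbundle $D\subset TM$; its corank is the rank of $TM/D$. One would like to know when $M$ carries a distribution with prescribed nondegeneracy properties, and to classify such distributions up to homotopy. Gromov's $h$-principle \cite{Gromov86,EM}, when it holds, turns both questions into questions of algebraic topology.

We first fix the terminology. Let $X\to M$ be a fiber bundle and $X^{(1)}$ the bundle of $1$-jets of its sections. A first order \emph{differential relation} is a subset $\mathcal R\subset X^{(1)}$. Sections of $X^{(1)}\to M$ with values in $\mathcal R$ are its \emph{formal solutions}, and those which are $1$-jet extensions of sections of $X$ are its \emph{genuine solutions}. The \emph{multi-parametric $h$-principle} asserts that a family of formal solutions over a disk $\mathbb D^k$, $k\ge0$, whose members over $\partial\mathbb D^k$ are genuine, is homotopic to a family of genuine solutions, through families of formal solutions and relative to $\partial\mathbb D^k$. It is \emph{$C^0$-close} if the underlying sections of $X$ can be kept in any prescribed $C^0$-neighborhood of the initial ones during the homotopy.

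By a theorem of Gromov \cite{Gromov73}, all this holds for open relations which are \emph{ample} (see Section~\ref{sec:ample}). The following classes of distributions have been treated in this way:
\begin{enumerate}
\item even-contact distributions, by McDuff \cite{McDuff};
\item bracket-generating distributions of step two in dimension at least four, by Mart\'inez-Aguinaga and del Pino \cite{MAdP}, and distributions of rank greater than two with maximal growth vector, by Mart\'inez-Aguinaga \cite{MA};
\item corank two distributions of odd rank and maximal first Kronecker index, by Jovanovic and Zelenko \cite{JZ}.
\end{enumerate}
The third result had been conjectured in the introduction of \cite{MAdP}, jointly with Zelenko. The purpose of this note is to give a short proof of it.

From now on $N\ge1$, $\dim M=2N+3$, and $X=\mathrm{Gr}_{2N+1}(TM)$, so that sections of $X$ are distributions of corank two. Write such a distribution near a point $q$ as $D=\ker\alpha_1\cap\ker\alpha_2$, and put
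\begin{equation}\label{eq:levi}
\omega_i=d\alpha_i|_{D(q)}\in\textstyle\bigwedge^2D(q)^*,\qquad i=1,2.
\end{equation}
Another choice of $\alpha_1,\alpha_2$ changes the pair $(\omega_1,\omega_2)$ by an element of $\mathrm{GL}_2(\R)$. The span of $\omega_1,\omega_2$ is the \emph{pencil} of $D$ at $q$.

\begin{definition}\label{def:kronecker}
Let $V$ be a real vector space of dimension $2N+1$. We call $(\omega_1,\omega_2)$, where $\omega_i\in\bigwedge^2V^*$, a \emph{Kronecker pair} if
\begin{equation}\label{eq:kronecker}
(\mu\omega_1+\lambda\omega_2)^N\neq0\qquad\text{for all }(\mu,\lambda)\in\C^2\setminus\{(0,0)\},
\end{equation}
that is, if every nontrivial complex combination of the two forms has a one-dimensional kernel.
\end{definition}

\noindent\textbf{Relation $\mathfrak R$:} \emph{The $1$-jet of $D$ at $q$ belongs to $\mathfrak R\subset X^{(1)}$ if the forms \eqref{eq:levi} are a Kronecker pair on $D(q)$.}
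\medskip

This is the relation of \cite{JZ}, where it is defined by any one of several classically equivalent conditions, \eqref{eq:kronecker} being one of them. The others say that the pencil is a plane in the generic $\mathrm{GL}(V)$-orbit, that its first Kronecker index has the maximal value $N$, or that the forms $\omega_1^j\wedge\omega_2^{N-j}$, $0\le j\le N$, are linearly independent; see \cite[Theorem~6.8]{Gauger} and \cite[Proposition~1.3]{JZ}. We work only with \eqref{eq:kronecker} and prove the one consequence of it that we need. For the local geometry of these distributions see \cite{KZ}.

\begin{theorem}[{Jovanovic--Zelenko \cite[Theorem~1.4]{JZ}}]\label{thm:main}
For every $N\ge1$ and every manifold $M$ of dimension $2N+3$, the relation $\mathfrak R$ is open and ample. Hence it satisfies the multi-parametric $C^0$-close $h$-principle.
\end{theorem}

The proof in \cite{JZ}, the only earlier one known to us, determines the intersection of $\mathfrak R$ with each principal subspace. The pencil is restricted to a hyperplane and, apart from some degenerate cases treated separately, put into Kronecker--Weierstrass normal form. If the restriction is regular, the complement of $\mathfrak R$ has codimension at least two. If it is singular, this complement is the preimage of the resultant hypersurface in a space of pairs of real binary forms. The components of the complement of that hypersurface are listed using a theorem of Vassiliev \cite{Vassiliev}, and their convex hulls are then computed, with separate arguments according to the parities of the degrees.

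We keep the reduction to ampleness, but we do not determine these intersections or their components. Our argument rests on the identity
\begin{equation}\label{eq:idea}
\xi\wedge(\omega+\varepsilon\wedge\xi)^N=\xi\wedge\omega^N ,
\end{equation}
valid for any $2$-form $\omega$ and covectors $\varepsilon,\xi$. It shows that adding a multiple of $\varepsilon\wedge\xi$ to $s\omega_1+\omega_2$ can lower the rank only if $s$ is a root of the polynomial $\xi\wedge(s\omega_1+\omega_2)^N$. We choose $\xi$ so that no root is real. Each root then excludes at most one point from a plane of perturbations, and finitely many points are easy to go around. The only outside result used, beyond elementary linear algebra and convexity, is Gromov's theorem.

Section~\ref{sec:ample} recalls that theorem, and Section~\ref{sec:proof} contains the proof. In Subsection~\ref{sec:prelim} we restate ampleness of $\mathfrak R$ as a fact about pairs of $2$-forms. The covector $\xi$ is found in Subsection~\ref{sec:poly}, the perturbations are studied in Subsection~\ref{sec:strip}, and the argument is completed in Subsection~\ref{sec:end}.

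\section{Ample relations and convex integration}\label{sec:ample}

We follow \cite[Part~4]{EM}. Let $x\in X$ lie over $q\in M$, and let $\tau=\ker\theta$ be a hyperplane in $T_qM$. Call two $1$-jets of sections through $x$ equivalent if their differentials agree on $\tau$. The equivalence classes are affine spaces, called \emph{principal subspaces}. In a local trivialization, a section is a tuple of functions $(f_\nu)$, and its $1$-jet at $x$ is given by the covectors $df_\nu(q)$. The principal subspace through this jet consists of the jets given by
\begin{equation}\label{eq:principal}
df_\nu(q)+b_\nu\theta,\qquad b_\nu\in\R .
\end{equation}

\begin{definition}
An open subset of an affine space is \emph{ample} if each of its connected components has the whole space as its convex hull; in particular, the empty set is ample. An open relation $\mathcal R\subset X^{(1)}$ is \emph{ample} if $\mathcal R\cap P$ is ample in $P$ for every principal subspace $P$.
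\end{definition}

\begin{theorem}[{Gromov \cite{Gromov73}; see \cite[Theorem~18.4.1]{EM}}]\label{thm:gromov}
The multi-parametric $C^0$-close $h$-principle holds for every open ample relation $\mathcal R\subset X^{(1)}$.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Preliminaries}\label{sec:prelim}

Throughout, $V$ is a real vector space of dimension $2N+1$. It suffices to test \eqref{eq:kronecker} on the unit sphere of $\C^2$, which is compact, so Kronecker pairs form an open set. We will prove the following statement.

\begin{proposition}\label{prop:ample}
For any $\omega_1,\omega_2\in\bigwedge^2V^*$ and $\varepsilon\in V^*$, the open set
\[
U=\bigl\{(\beta_1,\beta_2)\in V^*\times V^*:\ (\omega_1+\varepsilon\wedge\beta_1,\ \omega_2+\varepsilon\wedge\beta_2)\text{ is a Kronecker pair}\bigr\}
\]
is ample in $V^*\times V^*$.
\end{proposition}

Let us first check that it implies the theorem. This step is the usual coordinate computation; compare \cite[Subsection~3.1]{JZ}.

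\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Proposition \ref{prop:ample}]
Fix a point of $X$, that is, a subspace $V\subset T_qM$ of codimension two. Choose coordinates $x^1,\dots,x^{2N+1},y^1,y^2$ near $q$ such that the $dx^j|_V$ form a basis of $V^*$. A distribution on which the $dx^j$ form a coframe is the common kernel of a unique pair of forms
\[
\alpha_i=dy^i+\sum_jf_{ij}\,dx^j,\qquad i=1,2,
\]
and the $f_{ij}$ serve as fiber coordinates on $X$. Since $d\alpha_i=\sum_jdf_{ij}\wedge dx^j$, the forms \eqref{eq:levi}, written in the coframe $(dx^j)$, depend only on the $1$-jet of the distribution, and do so continuously. Thus $\mathfrak R$ is well defined and open.

Now take a $1$-jet through $V$, with associated forms $\omega_1,\omega_2$, and a nonzero $\theta\in T^*_qM$. By \eqref{eq:principal}, the corresponding principal subspace $P$ is obtained by replacing $df_{ij}(q)$ with $df_{ij}(q)+b_{ij}\theta$, where the $b_{ij}$ are arbitrary real numbers. This replaces $\omega_i$ with
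\[
\omega_i+\varepsilon\wedge\beta_i,\qquad\text{where}\quad\varepsilon=\theta|_V,\quad\beta_i=\sum_jb_{ij}\,dx^j|_V .
\]
The pair $(\beta_1,\beta_2)$ gives an affine isomorphism $P\cong V^*\times V^*$, which takes $\mathfrak R\cap P$ to $U$. So $\mathfrak R$ is ample, and Theorem~\ref{thm:gromov} applies.
\end{proof}

\subsection{The polynomial associated with a covector}\label{sec:poly}

In this subsection and the next, $(\omega_1,\omega_2)$ is a Kronecker pair. Fix a volume form $\Omega$ on $V$. For $s\in\C$ write $\omega(s)=s\omega_1+\omega_2$, and define a $V$-valued polynomial $k(s)=k_0+k_1s+\dots+k_Ns^N$ by
\[
\iota_{k(s)}\Omega=\omega(s)^N .
\]
By \eqref{eq:kronecker}, for every $s\in\C$ the vector $k(s)$ is nonzero and spans $\ker\omega(s)$. Likewise $\iota_{k_N}\Omega=\omega_1^N$, so $k_N$ is nonzero and spans $\ker\omega_1$. To a covector $\xi\in V^*$ we attach the real polynomial $p_\xi(s)=\xi(k(s))$. It satisfies
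\begin{equation}\label{eq:p}
\xi\wedge\omega(s)^N=p_\xi(s)\,\Omega .
\end{equation}

The next lemma is classical. It goes back to Kronecker's study of polynomial solutions of minimal degree \cite[Chapter~XII]{Gantmacher}, and we include a direct proof.

\begin{lemma}\label{lem:independent}
The vectors $k_0,\dots,k_N$ are linearly independent. Consequently, every real polynomial of degree at most $N$ equals $p_\xi$ for some $\xi\in V^*$.
\end{lemma}

\begin{proof}
Let $E$ be the span of the $k_j$ and let $d=\dim E\geq1$. Regard $2$-forms as maps $V\to V^*$. Comparing coefficients in $\omega(s)k(s)=0$ gives $\omega_2k_0=0$ and $\omega_2k_j=-\omega_1k_{j-1}$ for $1\le j\le N$. Hence $\omega_2E$ is contained in $F:=\omega_1E$. Since $\omega_1k_N=0$, we have $\dim F\le d-1$.

Multiplication by $\omega(s)$ therefore maps the $E$-valued polynomials of degree at most $d-1$, a space of dimension $d^2$, to the $F$-valued polynomials of degree at most $d$, a space of dimension at most $d^2-1$. So $\omega(s)u(s)=0$ for some nonzero polynomial $u$ of degree at most $d-1$. As $k(s)$ spans $\ker\omega(s)$, we have $u=rk$ for a rational function $r$. This function has no poles in $\C$, because $k$ has no zeros there. Thus $r$ is a nonzero polynomial, and $d-1\ge\deg u\ge\deg k=N$.
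\end{proof}

\begin{corollary}\label{cor:positive}
For every $v\in V\setminus\ker\omega_1$ there is $\xi\in V^*$ such that $\xi(v)\ne0$ and $p_\xi$ is positive on $\R$.
\end{corollary}

\begin{proof}
Put $m=\lfloor N/2\rfloor$, so that $N-1\le2m\le N$. By Lemma~\ref{lem:independent} there is $\eta\in V^*$ with $p_\eta=(1+s^2)^m$. Since $v$ is not a multiple of $k_N$, there is $\zeta\in V^*$ with $\zeta(k_N)=0$ and $\zeta(v)\neq0$. Then $\deg p_\zeta\le N-1\le2m$, so $p_\zeta/p_\eta$ is bounded on $\R$. The covector $\xi=\zeta+c\eta$ has both required properties for all sufficiently large $c$.
\end{proof}

\subsection{Perturbation of a Kronecker pair by a decomposable form}\label{sec:strip}

\begin{lemma}\label{lem:strip}
Let $\varepsilon,\xi\in V^*$, and assume that $p_\xi$ is positive on $\R$. Then there is $\delta>0$ such that
\[
(\omega_1+a\,\varepsilon\wedge\xi,\ \ \omega_2+b\,\varepsilon\wedge\xi)
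\]
is a Kronecker pair for all but finitely many points $(a,b)$ of the strip $(-\delta,\delta)\times\R$.
\end{lemma}

\begin{proof}
Since $\omega_1^N\ne0$, we can choose $\delta$ so that $(\omega_1+a\,\varepsilon\wedge\xi)^N\neq0$ for $|a|<\delta$. If the pair corresponding to a point $(a,b)$ of the strip is not Kronecker, then for some $s\in\C$
\begin{equation}\label{eq:bad}
0=\bigl(\omega(s)+(as+b)\,\varepsilon\wedge\xi\bigr)^N=\omega(s)^N+N(as+b)\,\omega(s)^{N-1}\wedge\varepsilon\wedge\xi .
\end{equation}
Taking the wedge product with $\xi$ and using \eqref{eq:p}, we get $p_\xi(s)=0$. So $s$ is one of the finitely many roots of $p_\xi$, and it is not real. Fix such a root. Since $\omega(s)^N\ne0$, equation \eqref{eq:bad} holds for at most one value of the complex number $as+b$. Since $s\notin\R$, this value determines the real numbers $a$ and $b$.
\end{proof}

\subsection{Proof of ampleness}\label{sec:end}

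\begin{proof}[Proof of Proposition \ref{prop:ample}]
If $\varepsilon=0$, then $U$ is empty or the whole space. Let $\varepsilon\ne0$, and suppose that the convex hull of a connected component $C$ of $U$ is not the whole space. Then $C$ lies in a half-space. In other words, there are $v_1,v_2\in V$, not both zero, such that
\[
\ell(\beta_1,\beta_2)=\beta_1(v_1)+\beta_2(v_2)
\]
is bounded above on $C$. Condition \eqref{eq:kronecker} is symmetric in the two forms, so we may assume that $v_2\ne0$.

We first choose a base point in $C$. The affine map
\[
\beta_1\longmapsto\iota_{v_2}(\omega_1+\varepsilon\wedge\beta_1)=\iota_{v_2}\omega_1+\varepsilon(v_2)\,\beta_1-\beta_1(v_2)\,\varepsilon
\]
is not constant. Indeed, if $\varepsilon(v_2)=0$, its linear part is nonzero at any $\beta_1$ with $\beta_1(v_2)\neq0$; otherwise it is nonzero at any $\beta_1\ne0$ with $\beta_1(v_2)=0$. Since $C$ is open, it contains a point $(\beta_1^0,\beta_2^0)$ at which this map does not vanish. Replacing $\omega_i$ with $\omega_i+\varepsilon\wedge\beta_i^0$ only translates $U$ and $C$. We may therefore assume that
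\[
(0,0)\in C\qquad\text{and}\qquad v_2\notin\ker\omega_1 .
\]
In particular, $(\omega_1,\omega_2)$ is now a Kronecker pair.

Take $\xi$ as in Corollary~\ref{cor:positive}, with $v=v_2$, and $\delta$ as in Lemma~\ref{lem:strip}. The set
\[
S=\{(a,b)\in(-\delta,\delta)\times\R:\ (a\xi,b\xi)\in U\}
\]
is an open strip with finitely many points removed, so it is connected. It also contains $(0,0)$. Hence $(a\xi,b\xi)\in C$ for all $(a,b)\in S$. In particular, $(0,b\xi)\in C$ for all but finitely many $b\in\R$. But $\ell(0,b\xi)=b\,\xi(v_2)$ with $\xi(v_2)\neq0$, so $\ell$ is not bounded above on $C$. This contradiction proves the proposition, and with it Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The simplest case in which $U$ is disconnected illustrates the construction. Let $N=1$, $\omega_1=\omega_2=0$ and $\varepsilon\ne0$. Then $U=\{\varepsilon\wedge\beta_1\wedge\beta_2\ne0\}$ has two components. For the Kronecker pair given by a point $(\beta_1,\beta_2)\in U$, the polynomial attached to $\xi=\beta_1$ is a nonzero constant. The central line of the strip is then $(\beta_1,\beta_2+b\beta_1)$, the elementary row operation which preserves the determinant. Lemma~\ref{lem:strip} provides a substitute for this operation for every $N$ and in every principal subspace.
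\end{remark}

\end{document}
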